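\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\CR}{{\rm (CR)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Complete regularity in semi-abelian varieties]{Complete regularity in semi-abelian varieties:\\ hoops and Mal'tsev conditions}
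\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the varieties in which every topological algebra is completely regular. We prove that hoops form such a variety. This covers Heyting semilattices, Heyting algebras and BL-algebras, and extends the recent theorem for MV-algebras. The result fails without divisibility: there is a Hausdorff topological MTL-algebra which is not even regular.

The proof uses a composition law for the terms which witness that a variety is semi-abelian. An infinite tower of such laws always suffices for complete regularity, while no finite part of the tower does. It follows that the implication \(T_0\To T_{3\frac12}\) cannot be characterised by Mal'tsev conditions. We construct two arithmetical semi-abelian varieties which satisfy exactly the same Mal'tsev conditions, and of which only one satisfies this implication.
\end{abstract}

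\subjclass[2020]{08B05, 22A30, 03G25, 18E13, 54D15}
\keywords{Hoop, Heyting semilattice, topological algebra, complete regularity, arithmetical semi-abelian variety, Mal'tsev condition}

\maketitle

\section{Introduction}

A \defn{hoop} is a commutative monoid \((H,\cdot,1)\) with a further binary operation \(\to\) satisfying
\[
x\to x=1,\qquad x(x\to y)=y(y\to x),\qquad x\to(y\to z)=xy\to z.
\]
The middle equation is known as \defn{divisibility}. The idempotent hoops are the Heyting semilattices. Heyting algebras, MV-algebras and BL-algebras are hoops with additional structure.

A \defn{topological algebra} is an algebra with a topology for which all operations are continuous. We say that a variety satisfies \CR{} when all of its topological algebras are completely regular. Its \(T_0\) topological algebras are then Tychonoff, so that the implication \(T_0\To T_{3\frac12}\) holds. Groups are the classical example.

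The question of which identities force which separation axioms was taken up by Taylor~\cite{Taylor}. At the bottom of the hierarchy, the answer is a Mal'tsev condition: by work of Gumm~\cite{Gumm} and Coleman~\cite{Coleman}, a variety satisfies \(T_0\To T_1\) precisely when it is \(n\)-permutable for some \(n\). For Hausdorffness, see~\cite{KS}. Borceux and Clementino~\cite{BC} proved that topological algebras are regular in any semi-abelian variety, and hoops form such a variety~\cite{Johnstone,LMS}.

Much less is known about complete regularity. Zangurashvili~\cite{Z1} raised the question for general varieties and gave a sufficient condition. She later showed~\cite{Z2} that a variety satisfies her condition exactly when it has a group term, which rules out Heyting semilattices and hoops. For MV-algebras, the problem was stated as open by Xie and Yang~\cite{XY1} and then solved by them~\cite{XY2}. Jia, Zhao and Yang~\cite{JZY} show that a topological MV-algebra is even a retract of a topological lattice-ordered group. To our knowledge, two questions have remained open. Does \CR{} hold for BL-algebras, for Heyting algebras, or for all hoops? And can \CR{} be characterised by a Mal'tsev condition?

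In this paper we answer both. Every topological hoop is completely regular (Theorem~\ref{thm hoops}), whereas without divisibility even regularity fails (Theorem~\ref{thm MTL}). On the other hand, no Mal'tsev condition, and no combination of Mal'tsev conditions, characterises \CR{} or the implication \(T_0\To T_{3\frac12}\). This remains so among arithmetical semi-abelian varieties (Theorem~\ref{thm no Maltsev}).

The starting point is an idea of Garc\'ia-Mart\'inez, Gray, Hoefnagel, Van der Linden and Vienne~\cite{HSLat}. They use Johnstone's terms to write each element of a split extension of Heyting semilattices as \((u\to y)\wedge v\), with \(y\) in the base and \(u\), \(v\) in the kernel. They then compute the join of two split extensions with commuting kernels, by showing that the elements of this shape are closed under the operations~\cite[Section~7]{HSLat}. This gives them control over such joins, although the variety is not algebraically coherent. We treat \(y\) as a variable. Part of their closure property then says that the maps \(y\mapsto(u\to y)\wedge v\) are closed under composition, \emph{with new parameters which do not depend on \(y\)}. These maps can therefore play the role which translations play in the uniformity of a topological group. Section~\ref{sec towers} turns this into a general criterion, and Section~\ref{sec hoops} finds the corresponding law for hoops.

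The criterion allows an infinite tower of laws, and in Section~\ref{sec Maltsev} we show that the tower cannot be truncated. For this we need an auxiliary space, built in Sections~\ref{sec Steiner} and~\ref{sec space}. It is in particular a topological loop which is not completely regular, the kind of object asked about in~\cite[Problem~IX.1.17]{HS}. We use it as a tool and claim no priority for the mere existence of such a loop. The construction is given in full, since we also need a majority operation on it. We close with some open questions in Section~\ref{sec questions}.

\section{Preliminaries}

\subsection*{Semi-abelian varieties}
We may take the following result of Bourn and Janelidze as a definition.

\begin{theorem}[\cite{BJ}]\label{thm BJ}
A variety is semi-abelian if and only if its theory has exactly one constant \(0\) and, for some \(n\), there are binary terms \(\alpha_1\), \dots, \(\alpha_n\) and an \((n+1)\)-ary term \(\Theta\) such that
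\[
\alpha_i(x,x)=0\quad(1\leq i\leq n),\qquad \Theta(\alpha_1(x,y),\dots,\alpha_n(x,y),y)=x.\noproof
\]
\end{theorem}

We call such a \(\Theta\) a \defn{protomodular term}. We write \(\vec\alpha\) for the tuple of the \(\alpha_i\). Taking \(x=y\) shows that \(\Theta(\vec 0,y)=y\). The term \(\Theta(\vec\alpha(x,y),z)\) is a Mal'tsev term. Hence, by~\cite{Pixley}, a semi-abelian variety is \defn{arithmetical} as soon as it has a \defn{majority term}, that is, a term with
\[
\maj(x,x,y)=\maj(x,y,x)=\maj(y,x,x)=x.
\]

\subsection*{Mal'tsev conditions}
A \defn{strong Mal'tsev condition} is a finite set of identities. A variety satisfies it when the operation symbols can be replaced by terms in such a way that the identities hold. A \defn{Mal'tsev condition} is a countable disjunction of strong ones, and a \defn{weak Mal'tsev condition} is a conjunction of Mal'tsev conditions. Two varieties which satisfy the same strong Mal'tsev conditions cannot be told apart by any of these.

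\subsection*{Uniformities}
Complete regularity is understood without any separation axiom. Consider a non-empty family of reflexive relations on a set which is closed under taking inverses, and in which each member contains \(S\circ S\) for some member \(S\). Such a family is a subbase of a uniformity, and the topology of a uniformity is completely regular~\cite[Chapter~6]{Kelley}.

\subsection*{Hoops}
The following facts are standard~\cite{BF} and are used without comment. A hoop is ordered by putting \(x\leq y\) when \(x\to y=1\). The top element is \(1\), and \(xy\leq z\) if and only if \(x\leq y\to z\). Meets exist and are given by \(x\wedge y=x(x\to y)\). In particular, \(z\leq x\) implies \(z=x(x\to z)\). Residuation also gives
\[
x\to(y\wedge z)=(x\to y)\wedge(x\to z),\qquad ((x\to y)\to y)\to y=x\to y.
\]

\section{Towers of protomodular terms}\label{sec towers}

\begin{definition}
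Let \(\Theta\) and \(\Theta'\) be protomodular terms of a semi-abelian variety. We write \(\Theta'\prec\Theta\) when there is a tuple of terms \(\vec\tau(\vec u,\vec u\,')\) such that
\[
\Theta'(\vec u,\Theta'(\vec u\,',y))=\Theta(\vec\tau(\vec u,\vec u\,'),y).
\]
A \defn{tower} is an infinite sequence of protomodular terms \(\Theta_0\succ\Theta_1\succ\Theta_2\succ\cdots\).
\end{definition}

It is essential that \(y\) does not occur in \(\vec\tau\). Note that \(\vec\tau(\vec0,\vec0)=\vec0\), because there is only one constant. A term with \(\Theta\prec\Theta\) gives a constant tower. The multiplication of a group is an example.

\begin{theorem}\label{thm tower}
A semi-abelian variety which has a tower satisfies \CR.
\end{theorem}
\begin{proof}
Let \(A\) be a topological algebra. For \(k\in\N\) and a neighbourhood \(U\) of \(0\), put
\[
R_{k,U}=\{(x,y)\mid x=\Theta_k(\vec u,y)\text{ for some tuple \(\vec u\) of elements of \(U\)}\}.
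\]
This relation contains all pairs \((x,y)\) for which the tuple \(\vec\alpha(x,y)\) belonging to \(\Theta_k\) lies in \(U\). So it is a neighbourhood of the diagonal.

Let \(\vec\tau\) witness \(\Theta_{k+1}\prec\Theta_k\). By continuity, there is a neighbourhood \(V\) of \(0\) such that \(\vec\tau\) sends tuples from \(V\) to tuples from \(U\). Then \(R_{k+1,V}\circ R_{k+1,V}\subseteq R_{k,U}\). Thus the \(R_{k,U}\) and their inverses form a subbase of a uniformity.

Every entourage is a neighbourhood of the diagonal, so the uniform topology is contained in the given one. Conversely, let \(O\) be a neighbourhood of \(y\). Since \(\Theta_0(\vec0,y)=y\), we have \(\{x\mid(x,y)\in R_{0,U}\}\subseteq O\) for \(U\) small enough. Hence the two topologies coincide.
\end{proof}

\section{Heyting semilattices and hoops}\label{sec hoops}

In this section the constant is \(1\). We begin with the case which suggested Theorem~\ref{thm tower}.

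\begin{example}\label{ex HSLat}
For Heyting semilattices, Johnstone's protomodular term~\cite{Johnstone} is \(\Theta(u,v,y)=(u\to y)\wedge v\). The operation \(u\to(-)\) preserves elements of this shape, as used in~\cite[Section~7]{HSLat}. Explicitly,
\[
\Theta(u,v,\Theta(u',v',y))=\Theta\bigl(u\wedge u',\ (u\to v')\wedge v,\ y\bigr).
\]
So \(\Theta\prec\Theta\), and topological Heyting semilattices are completely regular.
\end{example}

For hoops, the direct analogue is \((u\to y)v\). The calculation above does not carry over, since \(u\to(-)\) does not preserve products. We need a rule which moves a multiplication past an implication. It rests on the next lemma, which may well be known.

\begin{lemma}\label{lem cases}
In a hoop, let \(z\leq b\). If \(z(b\to c)\leq t\) and \(z(c\to b)\leq t\), then \(z\leq t\).
\end{lemma}
\begin{proof}
Put \(k=c\to b\), \(d=k\to b\) and \(h=d\to c\). From \(c\leq d\) we get \(c=dh\), and from \(b\leq d\) we get \(h\leq b\to c\). Since \(d\to b=k\),
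\[
h\to k=dh\to b=c\to b=k.
\]
Let \(r=z\to t\). By hypothesis \(r\geq b\to c\geq h\) and \(r\geq k\). Hence \(r\to k\leq h\to k=k\), so that \(k=r(r\to k)\leq rk\). As \(z\leq b\leq k\), we conclude that
\[
z=k(k\to z)\leq rk(k\to z)=rz\leq t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem exchange}
Every hoop satisfies
\[
b(c\to y)=b\wedge\bigl((b\to c)\to(c\to b)y\bigr).
\]
\end{lemma}
\begin{proof}
Put \(j=b\to c\), \(k=c\to b\) and \(m=b\wedge c\), so that \(m=bj=ck\). We first check the familiar inequality
\begin{equation}\label{eq distr}
kc\wedge ky\leq k(c\wedge y).
\end{equation}
The left-hand side is below \(c\). Its product with \(c\to y\) is below \(kc(c\to y)=k(c\wedge y)\), and its product with \(y\to c\) is below \(ky(y\to c)=k(c\wedge y)\). So \eqref{eq distr} follows from Lemma~\ref{lem cases}.

Now let \(t=b(c\to y)\) and \(z=b\wedge(j\to ky)\). We have \(t\leq b\) and \(jt=kc(c\to y)\leq ky\), so \(t\leq z\). For the converse, \eqref{eq distr} gives
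\[
zj\leq bj\wedge ky=kc\wedge ky\leq k(c\wedge y)=m(c\to y)\leq t.
\]
Next, \(z=b(b\to(j\to ky))=b(m\to ky)\). Since \(ck(m\to ky)\leq ky\leq y\), we have \(k(m\to ky)\leq c\to y\), and therefore \(zk\leq t\). Lemma~\ref{lem cases} now gives \(z\leq t\).
\end{proof}

\begin{theorem}\label{thm hoops}
In the variety of hoops, \(\Theta(u,v,w,y)=u\wedge(v\to wy)\) is a protomodular term with \(\Theta\prec\Theta\). Hence every topological hoop is completely regular.
\end{theorem}
\begin{proof}
Given \(x\) and \(y\), put \(c=x\to y\) and \(b=(c\to y)\to x\). Both are \(1\) when \(x=y\). Since \(x\leq c\to y\), we have \(x=b(c\to y)\). By Lemma~\ref{lem exchange}, this equals \(\Theta(b,b\to c,c\to b,y)\). So \(\Theta\) is protomodular.

For the composition law, put instead \(b=wu'\) and \(c=u'v'\). By divisibility, \(\Theta(u',v',w',y)=u'(c\to w'y)\). Lemma~\ref{lem exchange} then gives
\[
w\,\Theta(u',v',w',y)=b(c\to w'y)=b\wedge\bigl((b\to c)\to(c\to b)w'y\bigr).
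\]
We apply \(v\to(-)\) and take the meet with \(u\). The result is
\[
\Theta\bigl(u,v,w,\Theta(u',v',w',y)\bigr)=\Theta\bigl(u\wedge(v\to b),\ v(b\to c),\ (c\to b)w',\ y\bigr).
\]
The three new parameters do not involve \(y\), so Theorem~\ref{thm tower} applies.
\end{proof}

\begin{corollary}
Every variety in which hoop operations are given by terms satisfies \CR. This includes Heyting algebras, BL-algebras, MV-algebras, and all commutative integral residuated lattices which satisfy divisibility.\noproof
\end{corollary}

\section{Divisibility cannot be dropped}\label{sec MTL}

An \defn{MTL-algebra} is a bounded commutative integral residuated lattice satisfying \((x\to y)\vee(y\to x)=1\); see~\cite{EG}. The BL-algebras are the divisible MTL-algebras.

\begin{theorem}\label{thm MTL}
There is a totally ordered Hausdorff topological MTL-algebra which is not regular.
\end{theorem}
\begin{proof}
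Let \(S=2^\omega\) with the lexicographic order and least element \(0\). Let \(P\) be the chain \(f_0<f_1<\dots<f_\infty=1\), and let \(A\) consist of \(S\) with \(P\) placed above it. For \(s\in S\), let \(s_n^-\) and \(s_n^+\) be the least and the greatest sequence with the same first \(n\) digits as \(s\), and put \(s_\infty^\pm=s\). For \(s\), \(s'\in S\), define
\[
f_nf_m=f_{\min(n,m)},\qquad f_ns=sf_n=s_n^-,\qquad ss'=0.
\]
This is a commutative monoid with unit \(1\). Put \(x\to y=1\) when \(x\leq y\). In the remaining cases, put
\[
f_n\to f_m=f_m,\qquad f_n\to s=s_n^+,\qquad s\to s'=f_p,
\]
where \(p\) is the length of the longest common initial segment of \(s\) and \(s'\). In each case, \(zx\leq y\) if and only if \(z\leq x\to y\). So \(A\) is an MTL-algebra.

First give \(A\) the sum of the Cantor topology on \(S\) and the order topology on \(P\). Then the order is closed, and multiplication and implication are continuous. Indeed, \(s_n^\pm\) is continuous in \((n,s)\), and implication on \(S\times S\) or \(P\times P\) is locally constant off the diagonal and tends to \(1\) at the diagonal.

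Now refine the topology by declaring open the set \(E\subseteq S\) of eventually constant sequences. The set
\[
Q=\bigl((P\setminus\{1\})\times S\bigr)\cup(P\times E)
\]
is open in the new topology. The inverse image of \(E\) under implication is \(Q\). Its inverse image under multiplication is the union of \(Q\), its transpose and \(S\times S\). So both operations remain continuous. The lattice operations remain continuous as well: they always return one of their arguments, and off the diagonal they are locally projections.

The new topology is Hausdorff. Every neighbourhood of \(0\) contains the trace on \(E\) of a non-empty open set \(O\) of the Cantor topology. The closure of this trace contains the non-empty set \(O\setminus E\). So the neighbourhood \(E\) of \(0\) contains no closed neighbourhood of \(0\).
\end{proof}

\section{Complete regularity is not a Mal'tsev condition}\label{sec Maltsev}

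For each arity, the existence of a protomodular term with \(\Theta\prec\Theta\) is a strong Mal'tsev condition. The existence of a tower involves infinitely many identities at once. We show that this is unavoidable.

A \defn{Steiner loop} is a set with a binary operation and a constant \(e\) satisfying
\[
xy=yx,\qquad xe=x,\qquad x(xy)=y.
\]
It follows that \(xx=e\). The next proposition is proved in Sections~\ref{sec Steiner} and~\ref{sec space}.

\begin{proposition}\label{prop space}
There is a Hausdorff space \(L\) which is not completely regular, and which carries both a continuous Steiner loop structure and a continuous majority operation.
\end{proposition}

Let \(\V\) be the variety with a constant \(0\), a majority operation, and binary operations \(\theta_i\), \(\alpha_i\), \(\tau_i\) for \(i\in\N\), subject to
\begin{equation}\label{eq V}
\begin{gathered}
\alpha_i(x,x)=0,\qquad \theta_i(\alpha_i(x,y),y)=x,\qquad \tau_i(0,0)=0,\\
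\theta_{i+1}(u,\theta_{i+1}(u',y))=\theta_i(\tau_i(u,u'),y).
\end{gathered}
\end{equation}
Let \(\V_k\) be defined in the same way, keeping only \(\theta_i\) and \(\alpha_i\) for \(i\leq k\), \(\tau_i\) for \(i<k\), and the identities among them. Finally, let \(\W\) have a constant \(0\), a majority operation, and for every \(k\) a separate copy \(\theta_i^k\), \(\alpha_i^k\), \(\tau_i^k\) of the binary operations of \(\V_k\), subject to the identities of \(\V_k\). So \(\W\) has finite towers of every height.

\begin{theorem}\label{thm no Maltsev}
The varieties \(\V\) and \(\W\) are arithmetical and semi-abelian, and they satisfy the same strong Mal'tsev conditions. The variety \(\V\) satisfies \CR, while \(\W\) has a Hausdorff topological algebra which is not completely regular.
\end{theorem}
\begin{proof}
In both varieties \(\{0\}\) is a subalgebra, and there are a protomodular term and a majority term. So they are semi-abelian and arithmetical. The \(\theta_i\) form a tower in \(\V\), which thus satisfies \CR{} by Theorem~\ref{thm tower}.

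Erasing the superscripts turns the identities of \(\W\) into identities of \(\V\). Hence every strong Mal'tsev condition satisfied by \(\W\) is satisfied by \(\V\). Conversely, suppose that \(\V\) satisfies a strong Mal'tsev condition. The terms which witness this, and the derivations of the required identities, use only finitely many operations and axioms. So the condition holds in some \(\V_k\), and therefore in \(\W\).

Let \(L\) be as in Proposition~\ref{prop space}, and let \(A=L^\N\) with the product topology. Then \(A\) is a Hausdorff topological Steiner loop with a continuous majority operation. It contains a copy of \(L\), so it is not completely regular. Let \(0\) be its unit. Interleaving coordinates gives a homeomorphism \(\tau\colon A\times A\to A\) with \(\tau(0,0)=0\). For each \(k\), put
\[
\theta_k^k(u,y)=uy,\qquad \alpha_k^k(x,y)=xy,
\]
and define by downward induction on \(i<k\)
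\begin{gather*}
\tau_i^k=\tau,\qquad \alpha_i^k(x,y)=\tau(\alpha_{i+1}^k(x,y),0),\\
\theta_i^k(\tau(u,u'),y)=\theta_{i+1}^k(u,\theta_{i+1}^k(u',y)).
\end{gather*}
These operations are continuous. By the same induction, \(\alpha_i^k(x,x)=0\) and
\[
\theta_i^k(\alpha_i^k(x,y),y)=\theta_{i+1}^k\bigl(\alpha_{i+1}^k(x,y),\theta_{i+1}^k(0,y)\bigr)=x.
\]
The other identities in~\eqref{eq V} hold by definition. So \(A\) is a topological algebra in \(\W\).
\end{proof}

\begin{corollary}
Neither \CR{} nor the implication \(T_0\To T_{3\frac12}\) is characterised by a strong, ordinary or weak Mal'tsev condition, even among arithmetical semi-abelian varieties.\noproof
\end{corollary}

\section{A topology on a free Steiner loop}\label{sec Steiner}

We build a topological Steiner loop \(M\) which contains many copies of the Cantor tree space. They are glued in a long chain, along which continuous real functions cannot vary freely. This use of a chain follows the classical examples of Jones~\cite{Jones} and Mysior~\cite{Mysior}. The work lies in making the multiplication continuous without shortening the chain.

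\subsection*{Letters and words}
Let \(T\) be the set of finite and infinite binary sequences, ordered by extension. The infinite ones are called \defn{branches}. We write \(t|n\) for the first \(n\) digits of \(t\), or for \(t\) itself when it is shorter. A \defn{cone} is the set of branches which extend a given finite sequence.

Fix a \defn{level} function \(\lambda\colon2^\omega\to\N\) such that \(\lambda^{-1}(i)\) is countable and dense for odd \(i\), and non-meagre in every cone for even \(i\). To obtain one, take an \(\mathbb F_2\)-linear map from \(2^\omega\) onto a countably infinite vector space which vanishes on the finitely supported sequences. Its fibres are translates of each other and are invariant under finite changes, so they are non-meagre in every cone. Use them as the even levels, after removing countably many disjoint countable dense sets to serve as the odd levels.

Two branches are \defn{adjacent} when their levels differ by \(1\). A \defn{letter} is a pair \((t,\eta)\in T\times2^\omega\), where \((\zeta,\eta)\) is identified with \((\eta,\zeta)\) whenever \(\zeta\) and \(\eta\) are adjacent branches. We denote the letter by \([t,\eta]\), and call \(\eta\) a \defn{line} of it. So a letter has either one line or two adjacent lines.

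Let \(M\) be the free Steiner loop on the letters. We use its standard description~\cite{MS}. Its elements, called \defn{words}, are \(e\), the letters, and the \defn{pairs} \(\{p,q\}\), where \(p\) and \(q\) are distinct words other than \(e\), neither of which is a component of the other. The product is commutative, with \(pe=p\), \(pp=e\), \(p\{p,q\}=q\), and \(pq=\{p,q\}\) in all other cases.

The \defn{weight} \(|w|\) of a word is defined as follows. We put \(|e|=0\) and \(|\{p,q\}|=|p|+|q|\). The letter \([t,\eta]\) has weight \(2\) if \(t\) is finite, and \(1\) otherwise. Then always \(|pq|\leq|p|+|q|\). For a set \(\Lambda\) of branches, \(M^\Lambda\) denotes the subloop of those words in which every letter has a line in \(\Lambda\).

\subsection*{Contexts and collapses}
A \defn{context} of \defn{depth} \(\dep C=m\) is a set \(C\) of branches which contains exactly one extension of each sequence of length \(m\). Every finite set of branches lies in contexts of arbitrarily large depth. For \(t\in T\), let \(t_C=t\) if \(t\) is shorter than \(m\). Otherwise, let \(t_C\) be the element of \(C\) which extends \(t|m\).

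A letter \(x=[t,\eta]\) is \defn{near} \(C\) when \(\eta\in C\) and \(t\leq\zeta\) for some \(\zeta\in C\). We then put \(x_C=[t_C,\eta]\), and call \(x\) \defn{\(C\)-visible} when \(x_C=x\). These notions do not depend on the representative of \(x\), and all lines of a letter near \(C\) belong to \(C\). Let \(M_C\) be the subloop generated by the \(C\)-visible letters. Then \(C\subseteq D\) implies \(M_C\subseteq M_D\), and every word lies in some \(M_C\).

\begin{definition}
The relations \(w\To_Ca\), read ``\(w\) \defn{collapses} to \(a\) over \(C\)'', are the smallest ones closed under the following rules.
\begin{enumerate}[(C1)]
\item \(e\To_Ce\), and \(x\To_Cx_C\) for each letter \(x\) near \(C\).
\item If \(\{p,q\}\) is a pair, \(p\To_Cp'\) and \(q\To_Cq'\), then \(\{p,q\}\To_Cp'q'\).
\item If \(\{p,q\}\) is a pair, \(C\subseteq E\), \(p\To_Ep'\), \(q\To_Eq'\) and \(p'q'\To_Ca\), then \(\{p,q\}\To_Ca\).
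\end{enumerate}
\end{definition}

By (C1) and (C2), we have \(w\To_Cw\) for every \(w\in M_C\).

\begin{lemma}\label{lem basic}
Suppose that \(w\To_Ca\).
\begin{enumerate}[\rm(a)]
\item We have \(a\in M_C\) and \(|a|\leq|w|\), with equality only if \(a=w\). If \(w\in M^\Lambda\), then \(a\in M^\Lambda\).
\item If \(w\in M_D\) and \(\dep D\leq\dep C\), then \(a=w\).
\item If \(v\To_Dw\) and \(C\subseteq D\), then \(v\To_Ca\).
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are clear for \(e\) and for letters, and follow by induction on the derivation of \(w\To_Ca\).

For (c), we use induction on the derivation of \(v\To_Dw\). In case (C1), we may assume that \(v\neq w\). Then \(v=[t,\eta]\) and \(w=[\zeta,\eta]\), where \(t<\zeta\) has length at least \(\dep D\). Since \(w\) is near \(C\), both \(\zeta\) and \(\eta\) lie in \(C\), so \(v_C=w=a\). In case (C2), apply (C3). In case (C3), apply the induction hypothesis to the last premise, and then (C3).
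\end{proof}

Let \(w=\{p,q\}\) and \(w\To_Ca\). The last rule of a shortest derivation provides a context \(E\supseteq C\) and collapses \(p\To_Ep_1\) and \(q\To_Eq_1\), such that \(w_1=p_1q_1\) satisfies \(w_1\To_Ca\) and
\begin{equation}\label{eq first step}
\text{either \(E=C\) and \(w_1=a\),}\qquad\text{or \(|w_1|<|w|\).}
\end{equation}
Indeed, if the rule is (C3) and \(|w_1|=|w|\), then \(w_1=w\) and the derivation can be shortened. We call these data a \defn{first step}.

\subsection*{Changing the context}
Let \(G_m\) be the group of order automorphisms of \(T\) which fix all sequences of length at most \(m\). For \(g\in G_0\), let \(\Fix g\) be the set of branches fixed by \(g\). The rule \(g[t,\eta]=[gt,\eta]\), for \(\eta\in\Fix g\), is well defined, because it fixes any letter with two lines in \(\Fix g\). It gives a weight-preserving automorphism of \(M^{\Fix g}\), which preserves \(M^\Lambda\) for each \(\Lambda\subseteq\Fix g\). On \(M^{\Fix g\cap\Fix h}\) we have \((gh)w=g(hw)\). Induction on derivations gives:

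\begin{lemma}\label{lem equiv}
If \(w\in M^{\Fix g}\) and \(w\To_Ca\), then \(gw\To_{gC}ga\).\noproof
\end{lemma}

Suppose that \(\dep C\leq\dep D=m\). A sequence \(s\) of length \(m\) is extended by exactly one \(d\in D\) and by at most one \(c\in C\). Let \(g_{C,D}\in G_m\) act on the extensions of \(s\) by adding the digits of \(c+d\) modulo \(2\) if \(c\) exists, and trivially otherwise. Then \(C\subseteq g_{C,D}D\), and \(g_{C,D}\) is the identity when \(C\subseteq D\).

\begin{proposition}\label{prop confluence}
The collapse relations have the following properties.
\begin{enumerate}[\rm(1)]
\item If \(p\To_Cp'\) and \(q\To_Cq'\), then \(pq\To_Cp'q'\).
\item Let \(w\in M^\Lambda\), \(w\To_Ca\) and \(w\To_Db\), where \(\dep C\leq\dep D\), and put \(g=g_{C,D}\). Then \(b\in M^{\Lambda\cap\Fix g}\) and \(gb\To_Ca\).
\end{enumerate}
\end{proposition}

For \(C\subseteq D\), part (2) gives \(b\To_Ca\). For \(C=D\), it gives \(a=b\), by Lemma~\ref{lem basic}(b). So a word has at most one collapse over a given context.

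\begin{proof}
We use induction on \(n\). We prove (1) for \(|p|+|q|=n\), and then (2) for \(|w|=n\).

\subsubsection*{Proof of (1)}
We may assume that neither \(p\) nor \(q\) is \(e\), so both have weight less than \(n\). If \(p=q\), then \(p'=q'\) by (2). If \(pq=\{p,q\}\), we use (C2).

By symmetry, there remains the case \(q=\{p,r\}\), where \(pq=r\). Take a first step of \(q\To_Cq'\), say \(p\To_Ep_1\), \(r\To_Er_1\) and \(q_1=p_1r_1\To_Cq'\). Note that \(r_1=p_1q_1\). By (2), applied to \(p\), we have \(p_1\To_Cp'\). If \(E=C\) and \(q_1=q'\), then \(p_1=p'\), so \(r\To_Cp'q'\). Otherwise \(|p_1|+|q_1|<n\). Then \(r_1\To_Cp'q'\) by induction, and \(r\To_Cp'q'\) by Lemma~\ref{lem basic}(c).

\subsubsection*{A reduction for (2)}
Put \(m=\dep D\). It suffices to find some \(h\in G_m\) such that
\begin{equation}\label{eq h}
C\subseteq hD,\qquad b\in M^{\Lambda\cap\Fix h},\qquad hb\To_Ca.
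\end{equation}
Indeed, since \(b\in M_D\), we then have \(b\in M^{\Lambda'}\) for \(\Lambda'=\Lambda\cap D\cap\Fix h\). Each \(\eta\in\Lambda'\) lies in \(hD\), which contains \(C\). So no other element of \(C\) extends \(\eta|m\), and \(g\) fixes \(\eta\). Thus \(gh^{-1}\in G_m\) fixes \(\Lambda'\) pointwise. It also fixes each \(c\in C\), because \(h^{-1}c\) is the element of \(D\) which extends \(c|m\). So it fixes the word \(a\), which lies in both \(M_C\) and \(M^{\Lambda'}\). Applying Lemma~\ref{lem equiv} to \(hb\To_Ca\) gives \(gb\To_Ca\).

\subsubsection*{Proof of (2)}
The case \(w=e\) is trivial. Let \(w=[t,\eta]\) with \(\eta\in\Lambda\). Then \(\eta\in C\cap D\), so \(g\) fixes \(\eta\). If \(t\) is shorter than \(m\), then \(gb=b=w\). Otherwise \(t\leq c\) and \(t\leq d\) for some \(c\in C\) and \(d\in D\), and \(gb=[gd,\eta]=[c,\eta]=a\).

Now let \(w=\{p,q\}\). Take first steps \((E_1,p_1,q_1,w_1)\) of \(w\To_Ca\) and \((E_2,p_2,q_2,w_2)\) of \(w\To_Db\).

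Suppose first that \(\dep E_1\leq\dep E_2\). Put \(f=g_{E_1,E_2}\), which lies in \(G_m\), and \(\Lambda_1=\Lambda\cap\Fix f\). By (2) for \(p\) and \(q\), followed by (1), we have \(w_2\in M^{\Lambda_1}\) and \(fw_2\To_{E_1}w_1\). Hence \(fw_2\To_Ca\). If \(E_2=D\) and \(w_2=b\), then \(h=f\) satisfies~\eqref{eq h}. Otherwise \(|fw_2|<n\), and \(fw_2\To_{fD}fb\) by Lemma~\ref{lem equiv}. We apply (2) to \(fw_2\in M^{\Lambda_1}\) and the contexts \(C\) and \(fD\). This gives \(f'\in G_m\) with
\[
C\subseteq f'fD,\qquad fb\in M^{\Lambda_1\cap\Fix f'},\qquad f'(fb)\To_Ca.
\]
So \(h=f'f\) satisfies~\eqref{eq h}.

Suppose next that \(\dep E_2<\dep E_1\). Then \(E_1\neq C\), so \(|w_1|<n\). Put \(f=g_{E_2,E_1}\in G_m\) and \(\Lambda_1=\Lambda\cap\Fix f\). As before, \(w_1\in M^{\Lambda_1}\) and \(fw_1\To_{E_2}w_2\), so \(fw_1\To_Db\). Also \(fw_1\To_{fC}fa\). We apply (2) to \(fw_1\in M^{\Lambda_1}\) and the contexts \(fC\) and \(D\). This gives \(f'\in G_m\) with
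\[
fC\subseteq f'D,\qquad b\in M^{\Lambda_1\cap\Fix f'},\qquad f'b\To_{fC}fa.
\]
By Lemma~\ref{lem equiv}, \(h=f^{-1}f'\) satisfies~\eqref{eq h}.
\end{proof}

\subsection*{The topology}
For \(a\in M_C\), put \(W_C(a)=\{w\mid w\To_Ca\}\).

\begin{proposition}\label{prop M}
The sets \(W_C(a)\) form a base of a Hausdorff topology on \(M\), for which the multiplication is continuous. For all branches \(\zeta\) and \(\eta\), the sequence \([\zeta|n,\eta]\) converges to \([\zeta,\eta]\).
\end{proposition}
\begin{proof}
Let \(w\in W_C(a)\cap W_{C'}(a')\), and choose \(D\supseteq C\cup C'\) with \(w\in M_D\). By Lemma~\ref{lem basic}(c), \(W_D(w)\) is contained in both sets. So we have a base, and the \(W_D(w)\) with \(D\) sufficiently large form a neighbourhood base at \(w\).

Proposition~\ref{prop confluence}(1) gives \(W_D(p)W_D(q)\subseteq W_D(pq)\) for \(p\), \(q\in M_D\), so the multiplication is continuous. By uniqueness of collapses, \(W_D(p)\) and \(W_D(q)\) are disjoint when \(p\neq q\). Finally, if \(\zeta\), \(\eta\in D\) and \(n\geq\dep D\), then \([\zeta|n,\eta]\To_D[\zeta,\eta]\).
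\end{proof}

\begin{proposition}\label{prop majority}
The space \(M\) has a continuous majority operation which always returns one of its arguments.
\end{proposition}
\begin{proof}
Call a map \(\chi\) from the letters to a set \(Y\) \emph{stable} when there is a context \(C_0\) such that \(\chi(x_C)=\chi(x)\) whenever \(C\supseteq C_0\) and \(x\) is near \(C\). By induction on derivations, the induced homomorphism from \(M\) to the free Steiner loop on \(Y\) is then constant on each \(W_C(a)\) with \(C\supseteq C_0\). So it is locally constant. Finitely many stable maps, taken together, form a stable map.

For \(n\in\N\), let \(\chi_n[t,\eta]\) be \((t|n,\eta|n)\) if \(\lambda(\eta)\) is even, and \((\eta|n,t|n)\) if it is odd. This is well defined, and stable with \(C_0\) of depth \(n\). For a branch \(\zeta\) of odd level, let \(\chi^\zeta\) be the indicator function of the letters \([t,\eta]\) for which either \(\eta=\zeta\), or \(t\leq\zeta\) and \(\eta\) is adjacent to \(\zeta\). It is stable with any \(C_0\) containing \(\zeta\).

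Two distinct letters which no \(\chi_n\) separates are of the form \([\zeta,\eta]\) and \([\eta,\zeta]\), where \(\zeta\) has odd level and is not adjacent to \(\eta\). These are separated by \(\chi^\zeta\). So countably many stable maps separate the letters. Enumerate them, and let \(\psi_n\) be the homomorphism induced by the first \(n\) of them. Any two distinct words \(w\) and \(w'\) are separated by some \(\psi_n\), since they involve only finitely many letters. Put \(\rho(w,w')=2^{-n}\) for the least such \(n\), and \(\rho(w,w)=0\). Define
\[
\maj(x,y,z)=\begin{cases}y&\text{if \(\rho(y,z)<\rho(x,y)\),}\\ x&\text{otherwise.}\end{cases}
\]
This is a majority operation. It returns \(x\) or \(y\), so it is continuous at the points where \(x=y\). Near any other point, \(\rho(x,y)\) has a constant value \(2^{-n}\), and the first case is the clopen condition \(\psi_n(y)=\psi_n(z)\). So there the operation is locally a projection.
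\end{proof}

\section{Construction of the auxiliary space}\label{sec space}

We define a rank function on \(M\) which grows slowly under multiplication, but whose sublevel sets cannot be separated by continuous functions. The space \(L\) is then a sum of copies of \(M\).

\subsection*{The rank of a word}
Let \(\delta(w)\) be the least depth of a context over which \(w\) collapses. A \defn{core} of \(w\) is a collapse of \(w\) over a context of that depth. By recursion on weight, we define
\begin{gather*}
\mu(e)=0,\qquad \mu(x)=\min\{\lambda(\eta)\mid\text{\(\eta\) is a line of the letter \(x\)}\},\\
\mu(\{p,q\})=\max(\nu(p),\nu(q))+1,\qquad \nu(w)=\min\{\mu(a)\mid\text{\(a\) is a core of \(w\)}\}.
\end{gather*}
We call \(\nu(w)\) the \defn{rank} of \(w\). The cores of a letter \([t,\eta]\) are letters which have the line \(\eta\). Hence
\begin{equation}\label{eq letters}
\lambda(\eta)-1\leq\nu[t,\eta]\leq\lambda(\eta).
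\end{equation}
For a context \(C\) of depth \(0\), the rank vanishes on the open neighbourhood \(K=W_C(e)\) of \(e\).

\begin{lemma}\label{lem core}
Every core \(a\) of \(w\) satisfies \(\nu(w)\leq\mu(a)\leq\nu(w)+1\).
\end{lemma}
\begin{proof}
We claim that \(\mu(gw)\leq\mu(w)+1\) and \(\nu(gw)\leq\nu(w)+1\) for all \(w\in M^{\Fix g}\). We use induction on weight, treating \(\mu\) first. A letter and its image share a line, and the levels of the lines of a letter differ by at most \(1\). For a pair, we use the claim for \(\nu\) on its components. By Lemma~\ref{lem equiv}, applied to \(g\) and \(g^{-1}\), the automorphism \(g\) sends cores of \(w\) to cores of \(gw\). This gives the claim for \(\nu\).

Now let \(a\) and \(b\) be cores of \(w\), over \(C\) and \(D\), with \(\mu(b)=\nu(w)\). For \(g=g_{C,D}\) we have \(gD=C\), so \(gb\in M_C\). Proposition~\ref{prop confluence}(2) and Lemma~\ref{lem basic}(b) give \(a=gb\). The claim finishes the proof.
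\end{proof}

\begin{lemma}\label{lem collapse}
Suppose that \(w\To_Db\).
\begin{enumerate}[\rm(a)]
\item If \(w\) collapses over \(C\) and \(\dep C\leq\dep D\), then \(w\) and \(b\) have a common collapse over the context \(C'=g_{C,D}^{-1}C\), which is contained in \(D\).
\item We have \(|\nu(w)-\nu(b)|\leq1\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(w\To_Ca\) and \(g=g_{C,D}\). Then \(gb\To_Ca\), so \(b\To_{C'}g^{-1}a\) by Lemma~\ref{lem equiv}, and \(w\To_{C'}g^{-1}a\) by Lemma~\ref{lem basic}(c). This proves (a).

In particular, \(w\) and \(b\) have a common collapse over a context of depth \(\delta(w)\). Applying (a) to \(b\To_Db\) shows that \(b\) collapses over a context of depth \(\delta(b)\) which is contained in \(D\). Then so does \(w\). Hence \(\delta(w)=\delta(b)\), and the two words have a common core. Now (b) follows from Lemma~\ref{lem core}.
\end{proof}

\begin{proposition}\label{prop rank}
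For all words \(u\) and \(v\), we have \(\nu(uv)\leq\max(\nu(u),\nu(v))+3\).
\end{proposition}
\begin{proof}
Choose a context \(D\) of least depth over which both \(u\) and \(v\) collapse, say to \(u'\) and \(v'\). Then \(uv\To_Du'v'\). By Lemma~\ref{lem collapse}(b), it suffices to prove
\begin{equation}\label{eq plus one}
\nu(u'v')\leq\max(\nu(u'),\nu(v'))+1.
\end{equation}
This is clear if one of \(u'\), \(v'\) and \(u'v'\) is \(e\). Otherwise one of these three words is a pair \(w=\{p,q\}\), whose components are the other two.

We claim that \(\delta(w)=\dep D\). If not, then \(w\) collapses over some \(C\) with \(\dep C<\dep D\). Let \(E\) be the context of a first step. Then \(\dep E<\dep D\): either \(E=C\), or the weight drops, which by Lemma~\ref{lem basic}(b) is impossible when \(\dep E\geq\dep D\). By Lemma~\ref{lem collapse}(a), both \(p\) and \(q\) collapse over a context \(E'\subseteq D\) of the same depth as \(E\), and so does \(w\). Hence \(u'\) and \(v'\) collapse over \(E'\), and by Lemma~\ref{lem basic}(c) so do \(u\) and \(v\). This contradicts the choice of \(D\).

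So \(w\) is a core of itself, and Lemma~\ref{lem core} gives
\[
\nu(w)\leq\max(\nu(p),\nu(q))+1\leq\nu(w)+1.
\]
If \(w=u'v'\), the first inequality is~\eqref{eq plus one}. Otherwise \(u'v'\) is \(p\) or \(q\), and the second inequality gives \(\nu(u'v')\leq\nu(w)\), where \(w\) is \(u'\) or \(v'\).
\end{proof}

\subsection*{Continuous functions}
We use the following theorem of Baire~\cite[Theorem~24.14]{Kechris}: if a real function on \(2^\omega\) is a pointwise limit of a sequence of continuous functions, then its points of continuity form a comeagre set.

\begin{proposition}\label{prop nonsep}
Let \(f\colon M\to\mathbb R\) be continuous, and let \(c<c'\). If \(f\leq c\) on all words of rank \(0\), then \(\nu\) is unbounded on \(\{w\mid f(w)<c'\}\).
\end{proposition}
\begin{proof}
Put \(\beta_\eta(\zeta)=f[\zeta,\eta]\). Then \(\beta_\eta(\zeta)=\beta_\zeta(\eta)\) for adjacent branches. By Proposition~\ref{prop M}, \(\beta_\eta\) is the pointwise limit of the locally constant functions \(\zeta\mapsto f[\zeta|n,\eta]\), so Baire's theorem applies to it. There are only countably many branches \(\zeta\) of odd level. Hence the set \(G\) of common points of continuity of their functions \(\beta_\zeta\) is comeagre.

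Choose \(c=c_1<c_3<c_5<\dots<c'\). For odd \(i\), we construct non-empty open sets \(S_i\), \(T_i\subseteq2^\omega\) such that
\begin{equation}\label{eq step}
\beta_\zeta(\eta)\leq c_i\quad\text{for all \(\zeta\in S_i\) of level \(i\) and all \(\eta\in G\cap T_i\).}
\end{equation}
Take \(S_1=T_1=2^\omega\). If \(\zeta\) has level \(1\), then by~\eqref{eq letters} we have \(\beta_\zeta(\eta)=\beta_\eta(\zeta)\leq c\) for the dense set of \(\eta\) of level \(0\). So the inequality holds at all points of continuity of \(\beta_\zeta\).

Assume~\eqref{eq step}, and let \(\eta\in G\cap T_i\) have level \(i+1\). Then \(\beta_\eta\leq c_i\) on a dense subset of \(S_i\), and \(\beta_\eta\) has a point of continuity in \(S_i\). So \(\beta_\eta\leq c_{i+2}\) on some cone. These \(\eta\) form a non-meagre set, and there are countably many cones. Hence a single cone \(S_{i+2}\) works for a set of such \(\eta\) which is dense in some non-empty open set \(T_{i+2}\). If \(\zeta\in S_{i+2}\) has level \(i+2\), then \(\beta_\zeta(\eta)=\beta_\eta(\zeta)\leq c_{i+2}\) on this dense set, and hence on \(G\cap T_{i+2}\).

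By~\eqref{eq step} and~\eqref{eq letters}, for each odd \(i\) there is a letter of rank at least \(i-1\) at which \(f<c'\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop space}]
Let \(Z\) be the set of words of rank \(0\), so that \(e\in K\subseteq Z\). Put \(O_0=ZK\) and \(O_{j+1}=O_jO_j\). Translations in \(M\) are homeomorphisms, so these sets are open. We have \(Z\subseteq O_0\subseteq O_1\subseteq\cdots\), and \(\nu\leq3j+3\) on \(O_j\) by Proposition~\ref{prop rank}.

Let \(L\subseteq M^\N\) consist of the sequences which are eventually \(e\), with the coordinatewise multiplication and majority operation. Call \(L\cap\prod_nW_n\) a \emph{box} when every \(W_n\) is open in \(M\) and, for each \(j\), we have \(O_j\subseteq W_n\) for all large \(n\). The boxes are closed under finite intersections. They form a base of a topology which is finer than the product topology, and hence Hausdorff.

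To see that the multiplication is continuous, let \(xy\) lie in the box given by \((W_n)\). There are \(n_0\) and integers \(j(n)\) tending to infinity such that \(x_n=y_n=e\) and \(O_{j(n)+1}\subseteq W_n\) for all \(n\geq n_0\). In these coordinates, take \(O_{j(n)}\) as a neighbourhood of both \(x_n\) and \(y_n\). In the finitely many others, use continuity in \(M\). This gives boxes around \(x\) and \(y\) whose product lies in the given box. The same argument works for the majority operation, since each \(O_j\) is closed under it by Proposition~\ref{prop majority}.

Finally, \(B=L\cap\prod_nO_n\) is an open neighbourhood of the unit. Suppose that a continuous function \(f\colon L\to[0,1]\) is \(0\) at the unit and \(1\) outside \(B\). Then \(f<\frac12\) on some box around the unit, given by \((W_n)\), say. Choose \(n\) with \(O_0\subseteq W_n\), and let \(\iota\colon M\to L\) be the inclusion of the \(n\)-th coordinate. It is continuous, and \(f\iota\leq\frac12\) on \(Z\). By Proposition~\ref{prop nonsep}, there is a word \(w\) with \(f\iota(w)<1\) and \(\nu(w)>3n+3\). Then \(w\notin O_n\), so \(\iota(w)\notin B\), which is a contradiction. Hence \(L\) is not completely regular.
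\end{proof}

\section{Open questions}\label{sec questions}

\subsection{}
Theorem~\ref{thm no Maltsev} excludes a characterisation of \CR{} by Mal'tsev conditions, but not one by infinite systems of identities. We do not know whether every semi-abelian variety which satisfies \CR{} has a tower.

\subsection{}
The varieties of Section~\ref{sec Maltsev} have infinitely many operations. Is \CR{} equivalent to a Mal'tsev condition for finitely generated varieties?

\subsection{}
Lemma~\ref{lem exchange} uses commutativity of the multiplication. Are topological algebras still completely regular for the non-commutative version of hoops?

\end{document}
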